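\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\def\g{\mathfrak g}\def\h{\mathfrak h}\def\k{\mathfrak k}\def\m{\mathfrak m}
\def\s{\mathfrak s}\def\p{\mathfrak p}\def\w{\mathfrak w}\def\fa{\mathfrak a}
\def\C{\mathbb C}\def\R{\mathbb R}\def\Z{\mathbb Z}\def\PP{\mathbb P}
\def\A{\mathcal A}\def\M{\mathcal M}\def\N{\mathcal N}\def\E{\mathcal E}
\def\ad{\operatorname{ad}}\def\Res{\operatorname{Res}}
\def\Re{\operatorname{Re}}\def\Im{\operatorname{Im}}

\begin{document}

\title{Multi-component NLS equations on symmetric spaces:\\
completeness of the reduction method\\ and new reductions on algebraic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the reductions of the multi-component nonlinear Schr\"odinger (MNLS)
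equations on all Hermitian symmetric spaces, without prescribing their form.
Consider a nontrivial polynomial differential constraint which is compatible
with the focusing or defocusing equation and leaves an arbitrary function. We
prove that it implies a $\Z_2$ Mikhailov reduction of the adjoint Lax operator,
whose matrix is rational in the spectral parameter and in the derivatives of the
potential. Up to dressing, the resulting reductions of the hierarchy are
classified by a reductive subalgebra and a branched covering of the spectral
sphere. Constant reductions, such as the $\Z_4$ and $\Z_6$ reductions of
Grahovski, Gerdjikov, Kostov and Atanasov, correspond to trivial coverings. For
the spin-1 Bose--Einstein condensate we list all types and construct global
solutions attached to hyperelliptic curves of every genus.
\end{abstract}

\section{Introduction}

At one special ratio of its coupling constants, a one-dimensional spin-1
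condensate obeys the integrable system \cite{IMW}
\begin{equation}\label{bec}
\begin{aligned}
&i\partial_t\psi_{\pm1}+\partial_x^2\psi_{\pm1}
+2(|\psi_{\pm1}|^2+2|\psi_0|^2)\psi_{\pm1}+2\bar\psi_{\mp1}\psi_0^2=0,\\
&i\partial_t\psi_0+\partial_x^2\psi_0
+2(|\psi_1|^2+|\psi_0|^2+|\psi_{-1}|^2)\psi_0+2\bar\psi_0\psi_1\psi_{-1}=0 .
\end{aligned}
\end{equation}
The condition $\psi_0=0$ is preserved in time, and so is $\psi_{\pm1}=0$. We ask
which other conditions are preserved if derivatives may enter. The same question
arises for each MNLS equation that Fordy and Kulish \cite{FK} attached to a
Hermitian symmetric space.

The standard source of such conditions is Mikhailov's reduction group \cite{Mi}.
Grahovski, Gerdjikov, Kostov and Atanasov \cite{GGKA} applied it with Weyl group
elements of orders 4 and 6 on the spaces \textbf{D.III}. They obtained a
four-component and a three-component system and proposed a systematic
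classification. More examples appear in \cite{G10,G17,GS}. All of these use
constant reduction matrices. The constant reductions of the Fordy--Kulish
equations fall under Svinolupov's correspondence between NLS systems and Jordan
pairs \cite{Sv}. Masaki \cite{Ma} has recently classified the two-component cubic
systems with a fourth conserved quantity.

Reduction matrices that depend on the spectral parameter $\lambda$, but not on
the fields, lead to automorphic Lie algebras \cite{LM}. Particular
field-dependent structures occur in the higher rank solutions of Krichever and
Novikov \cite{KN} and in the polynomial Lax pair for the Landau--Lifshitz
equation \cite{BY}. These works construct reductions. We know of no result saying
that the reductions of an MNLS equation are exhausted by any such construction.

We prove a result of this kind, and classify what it produces.
\begin{enumerate}
\item Every nontrivial Hermitian reduction of an MNLS equation that leaves an
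arbitrary function forces the Lax pair to preserve a proper subalgebra
$\h(x,t,\lambda)$, rational in $\lambda$ (Corollary \ref{complete}). No
compatibility with higher flows is assumed. If $\h$ is absolutely simple, that
compatibility follows (Theorem \ref{single}).
\item A reduction of the whole hierarchy imposes nothing beyond the preservation
of $\h$, apart from conditions on the finitely many coefficients of $\h$
(Theorems \ref{hier} and \ref{orbit}).
\item Up to dressing, $\h$ is classified by its value at $\lambda=\infty$ and a
Galois covering of the $\lambda$-sphere. We determine which pairs occur, both
over $\C$ and for the focusing equation (Theorem \ref{class}).
\end{enumerate}

Several tools are borrowed. The jet space is viewed as a homogeneous space of a
loop group, as in \cite{FF}. The definition of $\h$ imitates that of the
Mumford--Tate algebra and of Katz's Galois Lie algebra \cite{Ka}. Formal
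pseudo-differential operators are used as in the symmetry approach \cite{MSY}.
The classification rests on known theorems about rational points of homogeneous
spaces, stated in Section 5.

Section 2 fixes the notation. Section 3 introduces the reduction algebra and
treats the hierarchy, and Section 4 treats the MNLS equation alone. Section 5
contains the classification up to dressing. Examples are given in Section 6, and
in Section 7 we construct solutions from scattering data.

\section{Preliminaries}

\subsection{Simple Lie algebras and series}

Let $\g$ be a complex simple Lie algebra with Killing form
$\langle\,,\rangle$, adjoint group $G$ and compact conjugation $\tau$. We write
$g\xi$ for the adjoint action. Fix $J=\tau J$ such that $\ad J$ has the
eigenvalues $0,i,-i$, with eigenspaces $\k,\m_+,\m_-$. Put $\m=\m_+\oplus\m_-$
and $n=\dim\m$. This covers all irreducible Hermitian symmetric spaces, including
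\textbf{E.III} and \textbf{E.VII}. Put $\sigma=\tau$ in the focusing case and
$\sigma=\tau e^{\pi\ad J}$ in the defocusing case. Conjugations fix $\lambda$.

Let $z=1/\lambda$, let $K\supset\C$ be a field, and let $\g_K=\g\otimes K$. For
$\xi\in\g_K((z))$ write $\xi=\xi_{\geq}+\xi_<$, where $\xi_\geq$ is polynomial in
$\lambda$ and $\xi_<=O(z)$. The symbol $\Res$ denotes the coefficient of $z$. For
a subspace $\fa\subset\g_K(\lambda)$, let $\hat\fa$ be its span over $K((z))$.
Let $\fa(\infty)$ be the set of values at $z=0$ of $\hat\fa\cap\g_K[[z]]$. It has
the same dimension as $\fa$.

\subsection{Lax representation of the MNLS hierarchy}

Let $\Gamma=\exp(z\g[[z]])$ and $\A=\Gamma J$. We write the points of $\A$ as
\[
S=\Phi J=J+S_1z+S_2z^2+\cdots,\qquad \Phi\in\Gamma,\qquad Q=S_1\in\m .
\]
Each $\Phi$ is uniquely $e^{\ad\xi}e^{\ad\kappa}$ with $\xi\in z\m[[z]]$ and
$\kappa\in z\k[[z]]$. Hence the $\m$-components of the $S_k$ are free coordinates
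on $\A$. Moreover the coordinate ring $\tilde R$ of $\Gamma$ is a polynomial ring
over the coordinate ring $R$ of $\A$.

For $\eta\in\g((z))$ define a vector field on $\Gamma$ by
$D_\eta\Phi=\ad(\Phi\eta)_<\circ\Phi$. For constant $\eta,\zeta$ put $a=\Phi\eta$
and $b=\Phi\zeta$. The identity $[a_<,b]_<+[a,b_<]_<-[a_<,b_<]=[a,b]_<$ gives
$[D_\eta,D_\zeta]=D_{[\eta,\zeta]}$. For variable coefficients we therefore have
\begin{equation}\label{comm}
[D_\eta,D_\zeta]=D_{[\eta,\zeta]+D_\eta\zeta-D_\zeta\eta}.
\end{equation}
The commuting flows $\partial_k=-D_{\lambda^kJ}$, $k\ge0$, form the MNLS
hierarchy:
\[
\partial_kS=[V_k,S],\qquad V_k=(\lambda^kS)_\geq,\qquad V_1=\lambda J+Q .
\]
Since $\partial_1S_k=[J,S_{k+1}]+[Q,S_k]$, the ring $R$ is the ring of
differential polynomials in $Q$, with $\partial_1=\partial_x$. Thus a point of
$\A(\C)$ is the same as a \emph{germ} $Q(x)\in\m[[x]]$. The flow
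$\partial_2=\partial_t$ is the MNLS equation
\begin{equation}\label{mnls}
Q_t=-[J,Q_{xx}]-\tfrac12[Q,[[J,Q],Q]] .
\end{equation}
Its Lax pair in the adjoint representation is $\nabla_1,\nabla_2$, where
\[
\nabla_k=\partial_k-\ad V_k=\Phi\nabla_k^\circ\Phi^{-1},\qquad
\nabla^\circ_k=\partial_k-\lambda^k\ad J .
\]
Up to constant factors this is the Lax pair of \cite{FK,GGKA}. By \eqref{comm},
$[\partial_k,D_\eta]=D_{\nabla_k^\circ\eta}$.

For $F\in R$ there is a unique polynomial $a_F\in\g\otimes R[\lambda]$ with
$D_\eta F=\Res\langle a_F,\Phi\eta\rangle$ for all $\eta$. It satisfies
\begin{equation}\label{aF}
a_{\partial_kF}=\nabla_ka_F,\qquad
\langle a_F,S\rangle=-\sum_{k\ge0}(\partial_kF)\,z^{k+1}.
\end{equation}
The first formula restates $[\partial_k,D_\eta]=D_{\nabla_k^\circ\eta}$. For the
second, take $\eta=\lambda^kJ$ with $k\in\Z$, and note that $D_\eta S=0$ for
$k<0$.

\subsection{Reductions}

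A \emph{reduction of the MNLS equation} is the zero set $X\subset\A$ of a prime
ideal $\p\subset R$ that is stable under $\partial_1$ and $\partial_2$. It is a
\emph{reduction of the hierarchy} if $\p$ is stable under all $\partial_k$,
$k\geq0$. Primality is no restriction. By the Ritt--Raudenbush theorem, a system
of polynomial differential constraints has finitely many irreducible components,
and they are compatible with the same flows as the system.

Let $K=\operatorname{Frac}(R/\p)$, and let $S\in\A(K)$ be the generic point. The
number of arbitrary functions left by the constraint is the differential
transcendence degree
\[
d(X)=\lim_{k\to\infty}k^{-1}\operatorname{trdeg}_\C\C(S_1,\dots,S_k).
\]
We call $X$ \emph{Hermitian} if the germs with $\sigma Q=Q$ are Zariski dense in
it. Then $K$ has an antilinear involution whose fixed field is formally real, and
$\sigma S=S$. In this case $d(X)$ counts real functions.

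A \emph{constant reduction} is a condition $Q\in\s$, where $\s\ni J$ is a
subalgebra of $\g$. The reductions in \cite{GGKA} are of this kind.

\subsection{Basic physical example}

Let $\g=\mathfrak{so}(5)$ act on the complexification of $\C\oplus\R^3$. For
$a\in\C$, $\mathbf n\in\R^3$ and $q\in\C^3$ put
\[
J(a,\mathbf n)=(ia,0),\qquad Q(a,\mathbf n)=(q\cdot\mathbf n,\,-\Re(\bar qa)).
\]
Then \eqref{mnls} reads $iq_t=q_{xx}+|q|^2q-\frac12(q\cdot q)\bar q$. After
$t\to-t$ this is \eqref{bec}, with
\[
q=(\psi_1-\psi_{-1},\,-i(\psi_1+\psi_{-1}),\,2\psi_0).
\]

\section{The reduction algebra}

Let $S\in\A(K)$. Write $S=\sum f_j\xi_j$, where $\xi_j\in\g_K(\lambda)$ and the
$f_j\in K((z))$ are linearly independent over $K(\lambda)$. The \emph{reduction
algebra} $\h_S$ is the Lie algebra over $K(\lambda)$ generated by the $\xi_j$. It
is the smallest subalgebra $\h\subset\g_K(\lambda)$ with $S\in\hat\h$.

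If $K'\supset K$, the $f_j$ remain independent over $K'(\lambda)$. To see this,
clear denominators and expand in a $K$-basis of $K'$. Hence $\h_S$ commutes with
extension of $K$. For the generic point of $X$ we write $\h_X$.

We call $\h_S$ \emph{regular} if the Killing form is nondegenerate on
$\h_S(\infty)$. This holds for germs with $\sigma Q=Q$, and for generic points of
Hermitian reductions. Indeed, $\h_S(\infty)$ is then $\sigma$-stable and contains
$J$. So it is $\tau$-stable, and the form $-\langle\xi,\tau\xi\rangle$ is
anisotropic.

\begin{lem}\label{par}
Let $S\in\A(K)$ and $\h=\h_S$.

\emph{(a)} Let $\nabla=\delta-\ad V$, where $\delta$ is a derivation of $K$ over
$\C$ and $V\in\g_K(\lambda)$. If $\nabla S\in\hat\h$, then $\nabla\h\subset\h$.

\emph{(b)} Suppose that $K$ has a derivation $\partial_1$ with $\nabla_1S=0$. Let
$\mathbb F$ be a finite extension of $K(\lambda)$. Then $\h$ normalizes every
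$\nabla_1$-stable subspace $\fa\subset\g\otimes\mathbb F$.
\end{lem}

\begin{proof}
(a) The map $\h\to\g_K(\lambda)/\h$ induced by $\nabla$ is $K(\lambda)$-linear.
Its kernel is a subalgebra whose completion contains $S$, so it is all of $\h$.

(b) We may assume that $\mathbb F$ is Galois over $K(\lambda)$. Embed it in
Puiseux series in $z$ over $\overline K$, and adjoin the remaining coordinates of
$\Phi$. The space $\Phi^{-1}\fa$ is stable under $z\nabla_1^\circ$, so its value
at $z=0$ is $\ad J$-stable. Hence $\Phi^{-1}\fa$ is the graph of a map $T$
between two complementary, constant, $\ad J$-stable subspaces.

Stability under $\nabla_1^\circ$ means that $\partial_xT=\lambda[\ad J,T]$.
Comparing lowest order terms, we see that the blocks of $T$ between different
eigenvalues of $\ad J$ vanish. Thus $S$ normalizes $\fa$, for every embedding.
The intersection of the Galois conjugates of the normalizer of $\fa$ is therefore
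a subalgebra over $K(\lambda)$ whose completion contains $S$. It contains $\h$.
\end{proof}

For a subalgebra $\h\subset\g_K(\lambda)$ put $Z(\h)=\hat\h\cap\A$. Suppose that
$Z(\h)$ has a $K$-point. Then $J\in\h(\infty)$, and
$\w=[J,\h(\infty)]=\h(\infty)\cap\m_K$. Choose a linear projection
$\varpi:\g_K\to\w$.

\begin{lem}\label{slice}
Over any extension of $K$, the map $S\mapsto(\varpi S_1,\varpi S_2,\dots)$ is a
bijection from $Z(\h)$ onto $\w^{\mathbb N}$. Each $S_k$ is a polynomial in
$\varpi S_1,\dots,\varpi S_k$ over any field of definition of
$\g,J,\h,\varpi$. The set $Z(\h)$ is one orbit of
$\exp(\hat\h\cap z\g[[z]])$.
\end{lem}

\begin{proof}
The condition $S\in\A$ expresses the $\k$-component of $S_k$ polynomially in
$S_1,\dots,S_{k-1}$. The condition $S\in\hat\h$ does the same for $S_k$ modulo
$\h(\infty)$. These data and $\varpi S_k$ determine $S_k$ linearly.

Conversely, let $\eta\in\hat\h\cap\g[[z]]$. Then $e^{z^k\ad\eta}$ preserves
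$Z(\h)$, fixes $S_1,\dots,S_{k-1}$ and adds $[\eta(\infty),J]$ to $S_k$. This is
an arbitrary element of $\w$.
\end{proof}

For a reduction $X$, let $K_0\subset K$ be the field of definition of $\h_X$. It
is generated over $\C$ by finitely many elements, namely the coefficients of the
entries of the reduced echelon basis, written in lowest terms with monic
denominators. We choose $\varpi$ over $K_0$.

\begin{thm}\label{hier}
Let $X$ be a reduction of the hierarchy. Then $\h_X$ is stable under all
$\nabla_k$. The coordinates of $\varpi S_1,\varpi S_2,\dots$ are algebraically
independent over $K_0$ and generate $K$. In particular
\[
d(X)=\dim\,[J,\h_X(\infty)],
\]
and $\h_X=\g_K(\lambda)$ only if $X=\A$.
\end{thm}

\begin{proof}
The first claim is Lemma \ref{par}(a). Let $\fa\subset\g_K(\lambda)$ be the
annihilator of all $a_F$ with $F\in\p$. By \eqref{aF}, $\fa$ is $\nabla_1$-stable
and $S\in\hat\fa$. By Lemma \ref{par}(b), $\h_X\cap\fa$ is a subalgebra. Its
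completion contains $S$, so $\h_X\subset\fa$.

Hence, for $\xi\in\hat\h_X\cap z\g_K[[z]]$, the vector field $\delta S=[\xi,S]$
annihilates $\p$ and defines a derivation of $K$. By Lemma \ref{par}(a),
$\delta\h_X\subset\h_X$. The $\delta$-derivative of an echelon basis vector lies
in $\h_X$ and has zero pivot entries, so it vanishes. Thus $\delta K_0=0$.

With $\xi=z^k\eta$ we obtain $K_0$-derivations that kill $\varpi S_j$ for $j<k$
and move $\varpi S_k$ in any direction. Applying them to an algebraic relation of
least degree shows that there is no relation. By Lemma \ref{slice} these
coordinates generate $K$ over $K_0$.

The formula for $d(X)$ follows, because $K_0$ is finitely generated. If
$\h_X=\g_K(\lambda)$, then $K_0=\C$ and $\p=0$.
\end{proof}

The next theorem is the converse. Let $X_S$ be the smallest reduction of the
hierarchy having $S$ as a point.

\begin{thm}\label{orbit}
For every field $K\supset\C$ and every $S\in\A(K)$,
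\[
\dim\h_{X_S}=\dim\h_S,\qquad d(X_S)=\dim\,[J,\h_S(\infty)],\qquad
Z(\h_S)\subset X_S .
\]
In particular, $X_S$ depends only on $\h_S$.
\end{thm}

\begin{proof}
Let $\theta=\sum t_k\lambda^k$. As formal series in $t=(t_0,t_1,\dots)$, factor
\begin{equation}\label{fact}
e^{\theta\ad S}=\Psi_-^{-1}\Psi_+ .
\end{equation}
Here $\Psi_-\in\Gamma(K[[t]])$, the Taylor coefficients of $\Psi_+$ are
polynomial in $\lambda$, and $\Psi_\pm=1$ at $t=0$. Then $S(t)=\Psi_-S$ solves
the hierarchy, and the ideal of $X_S$ is the kernel of $F\mapsto F(S(t))$. So the
function field of $X_S$ embeds in $K'=\operatorname{Frac}K[[t]]$.

Let $\omega\in(\bigwedge^r\g_K)[\lambda]$ be a Pl\"ucker vector of $\h_S$. The
element $S$ acts on $\omega$ by a constant $c\in i\Z$, so
$\Psi_-\omega=e^{-c\theta}\Psi_+\omega$. The right side has no negative powers of
$\lambda$, and the left side has bounded degree in $\lambda$. Hence
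$\Psi_-\omega$ is a polynomial. It defines a subalgebra
$\h(t)\subset\g_{K'}(\lambda)$ with completion $\Psi_-\hat\h_S\ni S(t)$.
Therefore $\h_{X_S}\otimes K'\subset\h(t)$.

For the reverse inequality of dimensions, take a Pl\"ucker vector of
$\h_{X_S}\otimes K'$ with entries in $K[[t]][\lambda]$. Order the monomials in
$t$ by weight, with $t_k$ of weight $k+1$, and then lexicographically. Let
$\omega_0$ be the coefficient of the least monomial that occurs. The conditions
of being decomposable, of defining a subalgebra, and of containing $S(t)$ are
homogeneous in the Pl\"ucker vector. So $\omega_0$ defines a subalgebra of
$\g_K(\lambda)$ whose completion contains $S$.

Thus $\h_{X_S}\otimes K'=\h(t)$. As $\h(t)(\infty)=\h_S(\infty)\otimes K'$, the
two equalities follow from Theorem \ref{hier}. By the same theorem and Lemma
\ref{slice}, the equations of $X_S$ vanish on $Z(\h(t))$. This set contains
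$\Psi_-S'$ for every $S'\in Z(\h_S)$. Setting $t=0$ gives $S'\in X_S$.
\end{proof}

\section{Reductions of the MNLS equation itself}

A reduction of \eqref{mnls} need not be a reduction of the hierarchy. In
\eqref{bec}, let $\psi_0=0$, let $\psi_1$ be arbitrary, and let
$\psi_{-1}=\rho e^{i(\alpha+\beta x+\gamma x^2)}$ with real coefficients
depending on $t$. This form is preserved by $\partial_2$. It is not preserved by
$\partial_3$, which makes $|\psi_{-1}|$ depend on $x$ when $\gamma\ne0$.

For such constraints $\langle a_F,S\rangle\neq0$, and the proof of Theorem
\ref{hier} does not apply. We use the nonlinearity instead.

\begin{thm}\label{single}
Let $X$ be a Hermitian reduction of the MNLS equation with $d(X)>0$. If $\h_X$ is
absolutely simple, then $X$ is a reduction of the hierarchy.
\end{thm}

\begin{cor}\label{complete}
Let $X\neq\A$ be a Hermitian reduction of the MNLS equation with $d(X)>0$. Then
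$\h_X\ne\g_K(\lambda)$, and $X$ is contained in a proper reduction of the
hierarchy. There is a matrix $C\ne\pm1$, rational in $\lambda,Q,Q_x,\dots$, such
that on $X$
\[
C^2=1,\qquad C\nabla_1C^{-1}=\nabla_1,\qquad C\nabla_2C^{-1}=\nabla_2 .
\]
\end{cor}

\begin{proof}[Proof of the corollary]
If $\h_X=\g_K(\lambda)$, Theorems \ref{single} and \ref{hier} give $X=\A$. So
$\h_X$ is proper. Theorem \ref{orbit}, applied to the generic point of $X$, gives
a proper reduction of the hierarchy containing $X$. Since $\h_X$ is regular, we
can put $C=1$ on $\h_X$ and $C=-1$ on $\h_X^\perp$. Both spaces are stable under
$\nabla_1,\nabla_2$ by Lemma \ref{par}(a).
\end{proof}

We now prove Theorem \ref{single}. Put $\h=\h_X$ and
$\tilde K=\operatorname{Frac}(\tilde R/\p\tilde R)$. This field is purely
transcendental over $K$. It carries $\partial_1$, $\partial_2$ and an involution
with formally real fixed field, and $\Phi$ commutes with $\sigma$. A
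\emph{constant} is an element killed by both $\partial_1$ and $\partial_2$.

\subsection{The tangent space at high frequencies}

On $\m_{\tilde K}((z))$ the operator $\nabla_1^\circ$ is invertible, and its
inverse raises the order in $z$ by one. So $\m_{\tilde K}((z))$ is an
$n$-dimensional vector space over the skew field
$\E=\tilde K(((\nabla_1^\circ)^{-1}))$ of formal pseudo-differential operators.

Let $b_F$ be the $\m$-component of $\Phi^{-1}a_F$. Let $\M$ be the $\E$-span of
the $b_F$ with $F\in\p$. The differentials $dF$, $F\in\p$, span a
$K[\partial_x]$-module of rank $n-d(X)$ \cite{Jo}. The map $dF\mapsto b_F$ is
$K$-linear and carries $\partial_x$ to $\nabla_1^\circ$. Hence
$\dim_\E\M\le n-d(X)<n$.

Let $\N$ be the annihilator of the proper closed subspace $\M$ under
$\Res\langle\,,\rangle$. By adjointness, $\N$ is a nonzero $\E$-subspace. It is
stable under $\nabla_2^\circ$ and $\sigma$, because $\M$ is. For $\eta\in\N$ the
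vector field $D_\eta$ annihilates $\p$, so it is a derivation of $\tilde K$.

We claim that
\begin{equation}\label{inh}
\Phi\N\subset\hat\h\quad(\text{with scalars extended to }\tilde K).
\end{equation}
If $\eta\in\N$ has sufficiently high order in $z$, then $D_\eta$ kills $K_0$.
Applying $D_\eta$ to the linear equations of $\h$ gives
$[\Phi\eta,S]\in\hat\h$. Hence $\Phi\eta=[S,[\Phi\eta,S]]\in\hat\h$. Every
element of $\N$ is obtained from such an $\eta$ by a power of $\nabla_1^\circ$,
and $\hat\h$ is $\nabla_1$-stable. This proves \eqref{inh}.

Let $W_k$ be the space of coefficients of $z^k$ in $\N\cap z^k\m_{\tilde K}[[z]]$.
From $(\nabla_1^\circ)^{\pm1}$ we get $W_{k-1}=[J,W_k]$, so $W_{k-2}=W_k$. From
$\nabla_2^\circ$ we get $[J,W_k]\subset W_{k-2}$. Thus $W=W_k$ does not depend on
$k$, and $W=W_+\oplus W_-$ with $\sigma W_+=W_-\ne0$.

Choose a projection $\varpi':\m\to\w'=\w'_+\oplus\w'_-$, defined over $\C$ and
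commuting with $\ad J$, which maps $W$ bijectively onto $\w'_{\tilde K}$. Then
$\varpi':\N\to\w'_{\tilde K}((z))$ is bijective. For $w\in\w'_\pm$, let
$e(w,k)\in\N$ be the preimage of $z^kw$. These elements span $\N$ topologically.
Put
\[
\mathcal P=\{f\in\tilde K:\ \partial_x^jf=0\text{ for some }j\}.
\]

We show that $e(w,k)$ takes values in $\m_\pm$ and has coefficients in
$\mathcal P$. Let $w\in\w'_+$. The operator
$\mathcal D=\nabla_2^\circ-i(\nabla_1^\circ)^2$ equals
\[
\partial_t-i\partial_x^2-2\lambda\partial_x\ \text{ on }\m_+,\qquad
\partial_t-i\partial_x^2+2\lambda\partial_x+2i\lambda^2\ \text{ on }\m_- .
\]
It preserves $\N$, commutes with $\varpi'$ and kills $z^kw$. So it kills
$e(w,k)=\sum p_jz^j$. On $\m_-$ it is injective, so all $p_j$ lie in
$\m_+\otimes\tilde K$. On $\m_+$ it gives
\[
2\partial_xp_{j+1}=(\partial_t-i\partial_x^2)p_j .
\]
By induction, each $p_j$ is killed by a power of $\partial_x$. For $w\in\w'_-$
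use $\nabla_2^\circ+i(\nabla_1^\circ)^2$.

\subsection{A multiplication operator on the tangent space}

For every $\eta\in\N$ we have $D_\eta\mathcal P=0$. We argue by induction on the
power of $\partial_x$ that kills $f$. Suppose that $D_\eta\partial_xf=0$ for all
$\eta\in\N$. Then $D_{(\nabla_1^\circ)^k\eta}f=\partial_x^kD_\eta f$. Every
element of $\N$ equals $(\nabla_1^\circ)^k\eta$ for some $\eta\in\N$ of order so
high that $D_\eta f=0$. This completes the induction.

Let
\[
\mathcal K=\{\kappa\in z\k_{\tilde K}[[z]]:\ D_\kappa\mathcal P=0\}.
\]
Note that $D_\kappa\Phi=\Phi\circ\ad\kappa$ and $D_\kappa K=0$ for any
$\kappa\in z\k_{\tilde K}[[z]]$. Take $e=e(w,0)$ and $e'=e(w',1)$ with
$w\in\w'_+$ and $w'\in\w'_-$. Then $D_ee'=D_{e'}e=0$, so \eqref{comm} gives
$[D_e,D_{e'}]=D_{[e,e']}$. Hence $[e,e']\in\mathcal K$. The coefficients of $z$
in elements of $\mathcal K$ therefore include $[W_+,W_-]$.

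This space acts nontrivially on $W$. Let $0\ne v\in W_+$ and $h=[v,\tau v]$. Then
$\langle J,h\rangle=i\langle v,\tau v\rangle\ne0$, so $h\neq0$. Consequently
\[
\langle[h,v],\tau v\rangle=\langle h,h\rangle=-\langle h,\tau h\rangle\ne0 .
\]

The closed subspace $\mathcal K$ is stable under $\partial_1$, $\partial_2$ and
$\sigma$. Take its reduced echelon basis with respect to a real basis of $\k$.
The basis vectors are real by uniqueness. They have constant coefficients,
because their derivatives lie in $\mathcal K$ and have zero pivot entries. So
there is a real $\kappa=\kappa_1z+\cdots\in\mathcal K$ with constant coefficients
and $[\kappa_1,W]\ne0$.

Put $A=\ad\kappa$. The operator $D_\kappa+A$ kills every $b_F$ and commutes with
$\nabla_1^\circ$. It therefore preserves $\M$, and hence $\N$. Since $D_\kappa$
kills every $e(w,k)$, we conclude that
\[
0\ne A\N\subset\N .
\]

\subsection{A relation between finitely many spectral points}

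Let $\mathbb K$ be an algebraic closure of $\tilde K$. Let
$\Omega\subset\mathbb K$ be the algebraic closure of the field of constants. The
real form of $\k$ is compact, and the real constants form a formally real field.
So $A$ is anti-Hermitian, and it is diagonalizable over Puiseux series. Its
eigenvalues are imaginary both for $z>0$ and for $z<0$. As in Rellich's theorem,
they are therefore unramified and lie in $z\Omega[[z]]$.

The map $A$ is $\E$-linear, and it is injective on the finite-dimensional space
$A\N$. So it is bijective there. Take $0\ne\eta\in A\N$ and write
$\eta=\sum\eta_j$, where $\eta_j\ne0$ are eigenvectors of $A$ with distinct
nonzero eigenvalues $\rho_j(z)$. Then $\sum\rho_j^m\eta_j\in\N$ for every
$m\in\Z$. By \eqref{inh} and Vandermonde's determinant, $\Phi\eta_j\in\hat\h$.
Moreover
\begin{equation}\label{mom}
\sum_j\Res\rho_j^m\langle a_F,\Phi\eta_j\rangle=0\qquad(m\in\Z,\ F\in\p).
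\end{equation}

Let $r$ be the product of the orders of the $\rho_j$. Let
$z_{jl}(s)\in s\Omega[[s]]$ be the solutions of $\rho_j(z)=s^r$. They are
pairwise distinct, and we put $\lambda_{jl}=1/z_{jl}$. Push the form
$\langle a_F,\Phi\eta_j\rangle\,d\lambda$ forward under $z\mapsto\rho_j(z)$.
Push-forward preserves residues, so \eqref{mom} says that all Laurent
coefficients of the sum of these push-forwards vanish. That is,
\begin{equation}\label{rel}
\sum_{j,l}\langle a_F(\lambda_{jl}),Y_{jl}\rangle=0\quad(F\in\p),\qquad
Y_{jl}=\frac{d\lambda_{jl}}{ds}\,(\Phi\eta_j)\big|_{z=z_{jl}(s)}\ne0 .
\end{equation}

\subsection{Separation of the spectral points}

Let $\Lambda\subset\Omega((s))$ be the field generated over $\Omega$ by the
$\lambda_{jl}$, and let
$\mathbb F=\operatorname{Frac}(\mathbb K\otimes_\Omega\Lambda)\subset\mathbb K((s))$.
The derivations kill $\Lambda$. For $\nu\in\Lambda\setminus\Omega$, let $\h(\nu)$
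be the $\mathbb F$-space obtained by putting $\lambda=\nu$, together with the
connection $\nabla_1,\nabla_2$.

\emph{Each $\h(\nu)$ is irreducible.} The field $\mathbb F$ is finite over
$\mathbb K'(\nu)$, where $\mathbb K'$ is obtained from $\mathbb K$ by adjoining
the other members of a transcendence basis of $\Lambda$ containing $\nu$. By
Lemma \ref{par}(b) over $\mathbb K'$, a stable subspace is an ideal. But $\h$ is
absolutely simple.

\emph{If $\nu\ne\nu'$, then $\h(\nu)$ and $\h(\nu')$ are not isomorphic.} At
least one of $\nu-\nu'$ and $\nu^2-\nu'^2$ is not in $\Omega$. Choose a
divisorial valuation of $\Lambda/\Omega$ at which it has a pole. Expand
$\mathbb F$ in a uniformizer, so that the derivations act on the coefficients. By
symmetry we may assume that $\nu$ has a pole.

The space $\Phi^{-1}\hat\h\cap\m_+((z))$ is nonzero by \eqref{inh}, and it is
stable under $\partial_1,\partial_2$. Its echelon basis supplies a vector
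$y\neq0$ with constant coefficients. The vector $Y=(\Phi y)|_{\lambda=\nu}$
satisfies $\nabla_kY=-i\nu^kY$. An isomorphism would send it to some $Y'\ne0$
with
\[
\partial_kY'=[V_k(\nu'),Y']-i\nu^kY',\qquad k=1,2 .
\]
If $\nu'$ has no pole, the lowest order term for $k=1$ gives a contradiction.

If $\nu'$ has a pole, take a nonzero component $y'$ of $\Phi(\nu')^{-1}Y'$ in an
eigenspace $\ad J=i\alpha$. It satisfies
$\partial_ky'=i(\alpha\nu'^k-\nu^k)y'$. So $\alpha\nu'^k-\nu^k$ has no pole for
$k=1,2$. Comparing leading terms forces $\alpha=1$. Then neither $\nu-\nu'$ nor
$\nu^2-\nu'^2$ has a pole, contrary to the choice of the valuation.

Now consider the tuples in $\bigoplus\h(\lambda_{jl})$ that satisfy the linear
equations \eqref{rel}. By \eqref{aF} they form a subspace stable under
$\nabla_1,\nabla_2$. It is nonzero, since the equations have a nonzero solution
over $\mathbb K((s))$. The summands are irreducible and pairwise non-isomorphic,
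so this subspace contains one of them.

Thus $\langle a_F,\h\rangle=0$ for all $F\in\p$. In particular
$\langle a_F,S\rangle=0$, and \eqref{aF} gives $\partial_kF\in\p$ for all $k$.
This proves Theorem \ref{single}. \qed

\section{Dressing factors and the classification}

A \emph{dressing factor} is an element $g\in G(\C(\lambda))$ with $g(\infty)=1$.
It acts on germs by $S\mapsto gS$, and $\h_{gS}=g\h_S$. This is the usual
dressing transformation \cite{ZMNP,TU}. Indeed, let $\Psi^g_\pm$ be the factors
in \eqref{fact} for $gS$. Then $\Psi_+^gg\Psi_+^{-1}=\Psi_-^gg\Psi_-^{-1}$ is
rational in $\lambda$ and conjugates $S(t)$ to $(gS)(t)$.

\subsection{The type of a germ}

Let $S$ be a germ with regular $\h=\h_S$. Let $p(\lambda)$ be the orthogonal
projection of $\g$ onto $\h(\lambda)$. It is rational in $\lambda$ and regular at
$\infty$. We first show that all its values are conjugate.

Over an algebraically closed field containing $\C((z))$, the algebra $\h$ is
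generated by the conjugates of $S$ under the automorphisms that fix
$\C(\lambda)$. Each conjugate spans the Lie algebra of a torus. So $\h$ is
algebraic \cite[II.7]{Bo}. It is reductive, because the Lie algebra of the
unipotent radical is orthogonal to $\h$. Hence almost every fibre $\h(\lambda)$
is the Lie algebra of a connected reductive subgroup.

There are only countably many conjugacy classes of such subgroups. So one
$G$-orbit $O\subset\operatorname{End}\g$ contains $p(\lambda)$ for infinitely
many $\lambda$. This orbit contains the projection onto a $\tau$-stable
subalgebra. That projection is self-adjoint, so it has minimal Hilbert--Schmidt
norm in $O$. By the Kempf--Ness theorem \cite{KeN}, $O$ is closed. Therefore
$p(\lambda)\in O$ at every point of $\PP^1$ outside the set $B$ of poles of $p$.

Put $\s=\h(\infty)$, let $N$ be its normalizer in $G$, and let $\Pi=N/N^\circ$.
Then $O=G/N$. Near $\infty$ there is a holomorphic $u(\lambda)\in G$ with
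\begin{equation}\label{triv}
\h(\lambda)=u(\lambda)\s,\qquad u(\infty)=1 .
\end{equation}
The pull-back of the covering $G/N^\circ\to G/N$ under $p$ has a monodromy
\[
\mu:\pi_1(\PP^1\setminus B,\infty)\to\Pi .
\]
We identify two monodromies if they agree after $B$ is enlarged. The pair
$(\s,\mu)$ is the \emph{type} of $S$. Dressing does not change it.

The group $\Pi$ acts on the set of ideals of $\s$. Consider an arbitrary pair
$(\s,\mu)$, where $\s\ni J$ is the Lie algebra of a connected reductive subgroup,
$B\subset\C$ is finite and $\mu$ is a homomorphism as above. We call the pair
\emph{admissible} if no proper $\mu$-stable ideal of $\s$ contains $J$.

\begin{thm}\label{class}
\emph{(a)} The types of regular germs are exactly the admissible pairs. A germ of
type $(\s,\mu)$ has $d(X_S)=\dim[J,\s]$.

\emph{(b)} Regular germs $S,S'$ have the same type if and only if
$\h_{gS}=\h_{S'}$ for some dressing factor $g$. In that case $X_{gS}=X_{S'}$.

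\emph{(c)} A regular germ $S$ can be dressed into a constant reduction with
$d(X_S)$ arbitrary functions if and only if $\mu$ is trivial.

\emph{(d)} The types of focusing germs are exactly the admissible pairs with
$\tau\s=\s$ that can be represented with $B=\bar B$, $B\cap\R=\emptyset$ and
$\mu(\bar\gamma)=\mu(\gamma)$. For two focusing germs, the factor $g$ in
\emph{(b)} can be chosen unitary on the real axis.
\end{thm}

We use the following known result.

\medskip\noindent
\textbf{(H)} \emph{Let $E$ be $\C(\lambda)$ or $\R(\lambda)$, with completion
$E_\infty$ at $\infty$. Let $T$ be a homogeneous space of a connected linear
algebraic group over $E$. In the real case, assume that $T$ has real points over
almost all real $\lambda$. Then $T(E)$ is nonempty and dense in $T(E_\infty)$.}

\medskip\noindent
The existence of a point is due to Steinberg and Springer
\cite[III.2]{Se} in the complex case, and to Scheiderer \cite{Sc} in the real
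case. Density is proved in \cite{CTG} and \cite[Theorem E]{BW}.

\subsection{Proof of Theorem \ref{class}}

\emph{Part (b).} Suppose that the types agree, and let $u,u'$ be as in
\eqref{triv}. The variety $\{g:g\h_S=\h_{S'}\}$ has fibres $u'Nu^{-1}$. As
$\mu=\mu'$, the component $u'N^\circ u^{-1}$ is invariant under analytic
continuation. So it defines a variety $T$ over $\C(\lambda)$, homogeneous under
the identity component of the normalizer of $\h_S$. By (H), $T$ has a rational
point $g$ so close to $u'u^{-1}$ that $g(\infty)=1$.

The converse is clear, and $X_{gS}=X_{S'}$ follows from Theorem \ref{orbit}. Note
that this argument uses only the maps $p$ and $p'$.

\emph{Part (a).} The formula for $d$ is in Theorem \ref{orbit}. Let
$\mathfrak i\subset\s$ be the ideal generated by $J$. By Lemma \ref{slice},
$Z(\h)=u\exp(z\s[[z]])J$. The $\C((z))$-span of $\exp(z\s[[z]])J$ contains $J$,
is $\ad\s$-stable and lies in $\mathfrak i((z))$. Hence
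\begin{equation}\label{span}
\operatorname{span}_{\C((z))}Z(\h)=u\,\mathfrak i((z)).
\end{equation}
Let $\mathfrak j\ni J$ be a $\mu$-stable ideal. Then $u(\lambda)\mathfrak j$ is
algebraic and single-valued, so it is a rational subalgebra. By \eqref{span} its
completion contains $S$. Thus $\mathfrak j=\s$, and every type is admissible.

Conversely, let $(\s,\mu)$ be admissible. Let $Y\to\PP^1\setminus B$ be the
algebraic $\Pi$-covering with monodromy $\mu$ and base point $y_0$ over $\infty$.
The generic fibre of $(Y\times G/N^\circ)/\Pi$ is a homogeneous space of $G$ over
$\C(\lambda)$. Its rational points are the $\Pi$-equivariant rational maps
$Y\to G/N^\circ$. By (H), one of them sends $y_0$ to the identity coset. It
descends to a map $p$ into $G/N$. This gives a rational subalgebra $\h$ with
$\h(\infty)=\s$ and monodromy $\mu$.

It remains to find $S$ with $\h_S=\h$. Let $\mathbf k$ be a countable field of
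definition of $\g,J,\h,\varpi$. Choose $S\in Z(\h)$ such that the coordinates of
the $\varpi S_k$ are algebraically independent over $\mathbf k$. The subalgebra
$\h_S\subset\h$ is defined over a finitely generated extension of $\mathbf k$.
Counting transcendence degrees with Lemma \ref{slice}, we get
\[
k\dim[J,\s]\le k\dim[J,\h_S(\infty)]+\mathrm{const}\qquad\text{for all }k .
\]
Thus $[J,\h_S(\infty)]=[J,\s]$, and Lemma \ref{slice} gives $Z(\h_S)=Z(\h)$.

By \eqref{span}, $\h_S(\lambda)\supset u(\lambda)\mathfrak i$ near $\infty$.
Analytic continuation gives $\h_S(\lambda)\supset u(\lambda)\mu(\gamma)\mathfrak i$
for every loop $\gamma$. By admissibility the ideals $\mu(\gamma)\mathfrak i$
span $\s$. Hence $\h_S=\h$.

\emph{Part (c).} If $\mu$ is trivial, the proof of (b) gives a dressing factor
with $\h_{gS}=\s(\lambda)$. Conversely, suppose that $gS\in\s'[[z]]$ for a
constant subalgebra $\s'\ni J$ with $\dim[J,\s']=d(X_S)$. Then
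$Z(\h_{gS})=Z(\s'(\lambda))$ by Lemma \ref{slice}. As in \eqref{span}, this set
spans the completion of the constant ideal of $\s'$ generated by $J$. So
$\h_{gS}$ equals that ideal, and $\mu$ is trivial.

\emph{Part (d).} Give $G$ the real structure $\tau$, with compact group of real
points $G_c$. For a focusing germ, $p$ is defined over $\R(\lambda)$ and is
self-adjoint for real $\lambda$. So it has no real poles. By \cite{KeN}, its
values on the real axis lie in one $G_c$-orbit. Every component of the
$\tau$-stable reductive group $N$ meets $G_c$, so $\tau$ acts trivially on $\Pi$.
This gives $\mu(\bar\gamma)=\mu(\gamma)$.

In the proof of (b), the variety $T$ is now defined over $\R(\lambda)$. The lifts
$u,u'$ can be continued along the real axis inside $G_c$. Then $u'u^{-1}$ is a
real point of $T$ over every real $\lambda$. The real case of (H) gives a unitary
$g$.

For existence, the conditions on $\mu$ give $Y$ a real structure that fixes $y_0$
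and commutes with $\Pi$. By continuity along the real circle, all points of $Y$
over real $\lambda$ are real. So (H) applies over $\R(\lambda)$ and gives a real
$\h$. Choosing $\varpi$ and the independent coordinates real, we obtain
$\tau S=S$. \qed

\section{New reductions of MNLS equations}

\subsection{All types for the spin-1 condensate}

For $\g=\mathfrak{so}(5)$, the element $J$ has the eigenvalues $i,0,0,0,-i$ on
$\C^5$. A reductive subalgebra of rank one containing $J$ is therefore $\C J$ or
the standard $\mathfrak{so}(3)$. Those of rank two correspond to the closed root
subsystems of $B_2$. The two copies of $\mathfrak{so}(3)\oplus\mathfrak{so}(2)$
are never admissible, because $J$ lies in one summand. Up to constant symmetries
of \eqref{bec}, the remaining possibilities are as follows.
\[
\begin{array}{c|c|c|c}
\s&\Pi&d&\text{constant reduction}\\ \hline
\C J&\Z_2&0&Q=0\\
\text{Cartan subalgebra}&W(B_2)&0&\text{not admissible for trivial }\mu\\
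\mathfrak{so}(3)&\Z_2&2&\psi_{\pm1}=0\\
\mathfrak{gl}(2)&\Z_2&2&\psi_0=\psi_{-1}=0\\
\mathfrak{so}(4)&\Z_2&4&\psi_0=0\\
\mathfrak{so}(5)&1&6&\text{no constraint}
\end{array}
\]
For $\s=\mathfrak{so}(3),\mathfrak{gl}(2),\mathfrak{so}(4)$, every $\mu$ is
admissible. A $\Z_2$-monodromy as in Theorem \ref{class}(d) is that of a curve
$y^2=P(\lambda)$, where $P$ is real, monic and square-free, and has no real
zeros. The constant reductions are the case $P=1$.

Thus the focusing reductions $X_S$ with $0<d<6$ are labelled, up to unitary
dressing, by one of these three subalgebras and a polynomial $P$. By Corollary
\ref{complete}, every focusing germ on a proper Hermitian reduction of
\eqref{bec} with $d>0$ has a type in the first five rows.

\subsection{Example of a hyperelliptic $\Z_2$-reduction}

We write out the case $\s=\mathfrak{so}(4)$. Let $\deg P=2m$ and
$\mathbf e=(0,0,1)$. We require the Lax equation $v_x=(\lambda J+Q)v$ to have a
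polynomial solution $v=(a,\mathbf n)$ with $v\cdot v=P$, where
\[
a=\sum_{j=1}^ma_j\lambda^{m-j},\qquad
\mathbf n=\lambda^m\mathbf e+\sum_{j=1}^m\mathbf n_j\lambda^{m-j}.
\]
With $a_{m+1}=0$, this means
\begin{equation}\label{hyp}
q_3=-ia_1,\qquad \partial_xa_j=ia_{j+1}+q\cdot\mathbf n_j,\qquad
\partial_x\mathbf n_j=-\Re(\bar qa_j).
\end{equation}
The fields $q_1,q_2$ are arbitrary at the initial time. The third field is
determined by the ordinary differential equations \eqref{hyp}, for which the
coefficients of $v\cdot v$ are first integrals. For $m=0$ we recover $\psi_0=0$.

The components of $\Phi^{-1}v$ with $J=\pm i$ satisfy $y_x=\pm i\lambda y$, so
they vanish. Hence $Sv=0$, and $V_kv=-(\lambda^kS)_<v$ has degree less than $m$.
The flows $\partial_kv=V_kv$ therefore preserve the form of $v$. The second flow
is
\[
\begin{aligned}
a_t&=i(\lambda^2-\tfrac12|q|^2)a+(\lambda q-iq_x)\cdot\mathbf n,\\
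\mathbf n_t&=-\Re\big((\lambda\bar q+i\bar q_x)a\big)
-\Im\big(\bar q\,(q\cdot\mathbf n)\big).
\end{aligned}
\]
The reflection $1-2vv^T/P$ is a $\Z_2$ reduction matrix for the Lax pair. The
stabilizer of $v$ is a rational subalgebra equal to $\mathfrak{so}(4)$ at
$\infty$. Here $G/N^\circ$ is the quadric of unit vectors, and $p$ lifts to
$v/\sqrt P$. So the covering is $y^2=P$, which has genus $m-1$ for $m\ge1$.

\subsection{The $\Z_4$ and $\Z_6$ reductions}

In view of \cite{Sv}, constant Hermitian reductions should be direct sums of
Fordy--Kulish systems. For the two systems of \cite{GGKA}, in their notation,
this can be seen by direct substitution.

In the $\Z_4$ system put $u=q_{12}+q_{14}$ and $w=q_{12}-q_{14}$. Then
\[
ia\,w_t+w_{xx}+2|w|^2w=0,\qquad
ia\,\mathbf u_t+\mathbf u_{xx}+2|\mathbf u|^2\mathbf u=0,
\]
where $\mathbf u=(u,\sqrt2q_{15},\sqrt2q_{25})$ and $a$ is the constant of
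\cite{GGKA}. These are the equations of
$\s=\mathfrak{so}(6)\oplus\mathfrak{sl}(2)\subset\mathfrak{so}(10)$. Its
normalizer $SO(6)\times SO(4)$ is connected. By Theorem \ref{class}, every
regular germ with this $\s$ can be dressed into the constant reduction.

In the $\Z_6$ system, each of the three fields
\[
q_{14}+2q_{12},\qquad q_{14}-q_{12}\pm i\sqrt3\,q_{13}
\]
satisfies $ia\,w_t+w_{xx}-2|w|^2w=0$. Three uncoupled NLS equations correspond to
$\s=\mathfrak{sl}(2)^3\subset\mathfrak{so}(12)$, with the roots $e_1+e_2$,
$e_3+e_4$, $e_5+e_6$. Now $N^\circ$ is the image of $SO(4)^3$ and $\Pi=S_3$.
Every $\mu$ is admissible, since $J$ has a nonzero component in each factor.

Theorem \ref{class} therefore gives a reduction with three complex fields for
every three-sheeted covering of the $\lambda$-sphere unramified over $\infty$.
Focusing ones exist under the conditions of part (d). If the covering is
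connected, the reduction algebra is simple over $\C(\lambda)$. By part (c), no
dressing then separates the three equations.

\section{Reductions and the scattering data}

The classification concerns germs. We now show that the reductions \eqref{hyp}
contain global solutions of exactly the predicted type.

\begin{prop}
Let $P$ be a real, monic, square-free polynomial without real zeros. Then
\eqref{bec} has smooth solutions on the whole $(x,t)$-plane whose germ at every
point has type $(\mathfrak{so}(4),\,y^2=P)$. If $P\ne1$, no dressing factor
carries these germs into a proper constant reduction.
\end{prop}

\begin{proof}
Write $P=f^2+h^2$, where $f,h$ are real and $f+ih$ is monic with the zeros of $P$
in the upper half-plane. Put $v_0=(0,(h,0,f))$. Let $\xi(\lambda)$ be a smooth,
compactly supported function on $\R$ with values in real antisymmetric matrices,
such that $\xi v_0=0$. Put
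\[
\Theta_0=e^{i\xi},\qquad \Theta=e^{\theta J}\Theta_0e^{-\theta J},\qquad
\theta=\lambda x+\lambda^2t .
\]
We also require that, at one real point $\lambda_0$, the elements $J$ and
$\Theta_0J\Theta_0^{-1}$ generate the stabilizer
$\mathfrak{sl}(2)\oplus\mathfrak{sl}(2)$ of $v_0(\lambda_0)$.

This open condition can be met. Write $J=\frac i2(\sigma_3,\sigma_3)$ with Pauli
matrices, and take $\Theta_0(\lambda_0)=(e^{s\sigma_1},e^{s'\sigma_1})$ with
$0<s<s'$. The generated algebra projects onto both factors. It is not the graph
of an automorphism, because the Killing products of the two generators differ in
the two factors.

The matrix $\Theta$ is Hermitian and positive definite. By the Gohberg--Krein
theorem \cite{GK}, the Riemann--Hilbert problem $\chi_-=\chi_+\Theta$,
$\chi(\infty)=1$, has a unique solution, and it is smooth in $(x,t)$. By
uniqueness, $\chi^T\chi=1$ and $\overline{\chi(\bar\lambda)}=\chi(\lambda)$. The
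dressing method \cite{ZMNP} shows that $S=\chi J\chi^{-1}$ gives a focusing
solution of \eqref{mnls}.

Since $\Theta v_0=v_0$, the vector $v=\chi v_0$ has no jump. So it is a
polynomial solution of \eqref{hyp} with $v\cdot v=P$. As $Sv=0$, the algebra
$\h_S$ lies in the stabilizer of $v$.

The rational linear equations of $\h_S$ hold for $S(\lambda)$ near $\infty$. By
analytic continuation they hold for both boundary values of $S$ on $\R$. So for
almost all real $\lambda$ near $\lambda_0$, the fibre $\h_S(\lambda)$ contains
$\chi_+J\chi_+^{-1}$ and $\chi_+\Theta J\Theta^{-1}\chi_+^{-1}$. These generate a
six-dimensional algebra. Hence $\h_S$ is the whole stabilizer of $v$, and the
type is as stated.

Finally, $\mathfrak{so}(4)$ is maximal in $\mathfrak{so}(5)$. If $g\h_S$ lay in a
proper constant subalgebra, it would equal that subalgebra, and the monodromy
would be trivial.
\end{proof}

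\section{Conclusions}

Once reduction matrices may depend rationally on $\lambda$ and on the potential,
every nontrivial Hermitian reduction of an MNLS equation that leaves an arbitrary
function lies in a Mikhailov reduction. The $\Z_4$ and $\Z_6$ systems of
\cite{GGKA} decouple by linear changes of variables. The reductions that cannot
be dressed into constant ones are those with nontrivial coverings. In the
explicit family \eqref{hyp} they take the form of NLS fields coupled to finitely
many auxiliary variables, not of closed cubic systems.

Some cases remain open. We have considered only local, autonomous, polynomial
constraints. Constraints with $d=0$ that are compatible with the MNLS flow alone,
such as similarity reductions, are not covered. When $\h_X$ is not absolutely
simple, we have shown only that a reduction of the single equation lies in a
proper reduction of the hierarchy. Defocusing germs are classified up to complex
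dressing only. Non-regular reduction algebras, which cannot occur for Hermitian
potentials, are not classified.

\end{document}
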